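\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=460pt,height=650pt]{geometry}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The optimal smoothness of random self-affine measures and the interior of their supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider affine iterated function systems on $\R^d$ whose translations are perturbed independently at each step of the construction. For an arbitrary measure on the symbolic space and any bounded perturbation whose Fourier transform tends to zero, we find the almost sure H\"older exponent of the projected measure. For the natural measure of a self-similar system of dimension $s>d$ the exponent is $(s-d)/2$, and we also find the modulus of continuity. For Bernoulli measures we characterise H\"older continuity of the density under every non-constant bounded perturbation. As a consequence, if the perturbation is not purely singular, then almost surely the attractor is the closure of its interior when the absolute values of the determinants add up to more than $1$, and is a null set otherwise.
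\end{abstract}

\section{Introduction}

Fix $d\ge1$ and an iterated function system (IFS) $\Phi=\{f_i(x)=A_ix+t_i\}_{i=1}^N$ on $\R^d$, where the matrices $A_i$ are invertible and $\|A_i\|<1$. Let $\Omega=\{1,\dots,N\}^{\mathbb N}$ and let $\Omega^*$ be the set of finite words. We write $\omega|n$ for the prefix of $\omega$ of length $n$, $[w]$ for the cylinder of $w\in\Omega^*$, and $w\succeq u$ when $u$ is a prefix of $w$ (possibly $u=w$). Put
\[
A_w=A_{w_1}\cdots A_{w_{|w|}},\qquad D_w=|\det A_w|,\qquad L_w=\|A_w^{-1}\|.
\]
The IFS is \emph{self-similar} if every $A_i$ is an orthogonal matrix multiplied by some $\lambda_i\in(0,1)$. Then $\lambda_w=\|A_w\|$, the similarity dimension $s$ is defined by $\sum_i\lambda_i^s=1$, and the \emph{natural measure} is the Bernoulli measure on $\Omega$ with weights $\lambda_i^s$.

Whether the attractor of an overlapping IFS has an interior point is a difficult question even for typical parameters; see Feng and Feng \cite{FF} for sufficient conditions. We study it in the random model of Jordan, Pollicott and Simon \cite{JPS}, in the form used by B\'ar\'any and Rams \cite{BR}. Let $\Theta$ be a bounded random vector in $\R^d$, let $(\Theta_w)_{w\in\Omega^*}$ be independent copies of it, and let $\mu$ be a Borel probability measure on $\Omega$. Define
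\[
\Pi(\omega)=\sum_{j=0}^\infty A_{\omega|j}\,(t_{\omega_{j+1}}+\Theta_{\omega|j}),\qquad \Lambda=\Pi(\Omega),\qquad \nu=\Pi_*\mu .
\]

The dimension and the Lebesgue measure of such sets, and the absolute continuity of such measures, were studied in \cite{JPS}. Falconer \cite{Fal} and Gu and Miao \cite{GM} studied the $L^q$-dimensions. Finer properties are known on the line. Dekking, Simon, Sz\'ekely and Szekeres \cite{DSSS} found an interval in the attractor when $s>1$ and the perturbations have densities which are positive, bounded and continuous on an interval. B\'ar\'any and Rams \cite{BR} proved that for $d=1$ the measure $\nu$ almost surely has a H\"older continuous density, provided that for some $s'>1$
\begin{equation}\label{eq:BR}
\mu[w]\le K\lambda_w^{s'}\quad\text{and}\quad|\widehat\Theta(\xi)|\le C(1+|\xi|)^{-s'} .
\end{equation}
Here $\widehat\Theta(\xi)=\E e^{i\langle\xi,\Theta\rangle}$. They point out that the second condition excludes the uniform distribution, and that their method is confined to the line. We know of no earlier result on continuous densities or interior points in this model for $d\ge2$.

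We measure smoothness on the H\"older--Zygmund scale. Let $\Delta_zf(x)=f(x+z)-f(x)$. For $\gamma>0$ and a continuous function $f$ let
\[
\|f\|_\gamma=\|f\|_\infty+\sup_{x\in\R^d,\ z\ne0}|z|^{-\gamma}|\Delta_z^kf(x)|,\qquad k=\lfloor\gamma\rfloor+1 .
\]
For non-integer $\gamma$ this norm is finite exactly on $C^{\lfloor\gamma\rfloor,\gamma-\lfloor\gamma\rfloor}$. We identify a signed measure $\sigma$ with its continuous density, and set $\|\sigma\|_\gamma=\infty$ if it has none. The \emph{H\"older exponent} of $\sigma$ is
\[
\alpha(\sigma)=\sup\{\gamma>0:\|\sigma\|_\gamma<\infty\},
\]
with the convention $\sup\emptyset=0$. Thus $\alpha(\sigma)>0$ means that $\sigma$ has a H\"older continuous density. With the same convention, define
\begin{equation}\label{eq:gamma}
\gamma_*=\sup\Big\{\gamma>0:\ \sup_{u\in\Omega^*}\frac1{D_u}\sum_{w\succeq u}\frac{\mu[w]^2}{D_w}\,L_w^{2\gamma}<\infty\Big\}.
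\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Phi$ be an affine IFS on $\R^d$ and let $\mu$ be any Borel probability measure on $\Omega$. Suppose that
\begin{equation}\label{eq:raj}
\widehat\Theta(\xi)\to0\quad\text{as }|\xi|\to\infty .
\end{equation}
Then $\alpha(\nu)=\gamma_*$ almost surely. In particular, $\nu$ almost surely has a H\"older continuous density if there are $K>0$ and $\beta>1$ such that
\begin{equation}\label{eq:frost}
\mu[w]\le KD_w^{\beta}\quad\text{for all }w\in\Omega^*,
\end{equation}
and otherwise it almost surely has no such density.
\end{theorem}

Every absolutely continuous distribution satisfies \eqref{eq:raj}. For $d=1$, condition \eqref{eq:frost} is the first condition in \eqref{eq:BR}, which therefore turns out to be necessary. For similarities the exponent is explicit.

\begin{corollary}\label{cor}
Let $\Phi$ be self-similar and assume \eqref{eq:raj}.
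\begin{itemize}
\item[(a)] If $\mu[w]\le K\lambda_w^{s'}$ for all $w$, with $s'>d$, then $\alpha(\nu)\ge(s'-d)/2$ almost surely.
\item[(b)] Let $\mu$ be Bernoulli with weights $p_i>0$. Define $s_2$ by $\sum_ip_i^2\lambda_i^{-s_2}=1$, and let $s_\infty=\min_i\log p_i/\log\lambda_i$. If $s_\infty>d$, then almost surely
\[
\alpha(\nu)=\min\{(s_2-d)/2,\ s_\infty-d\}.
\]
For the natural measure this equals $(s-d)/2$.
\end{itemize}
\end{corollary}

For the natural measure we can also describe the behaviour at the critical exponent. It resembles L\'evy's modulus of continuity for Brownian motion.

\begin{theorem}\label{thm:modulus}
Let $\Phi$ be self-similar with $s>d$, let $\mu$ be the natural measure, and assume \eqref{eq:raj}. Put $\gamma=(s-d)/2$ and $k=\lfloor\gamma\rfloor+1$, and let $\vartheta$ be the density of $\nu$. Almost surely there are $0<c<C<\infty$ such that for all small $r>0$
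\[
c\,r^{\gamma}\sqrt{\log(1/r)}\le\sup_{x\in\R^d,\ |z|\le r}|\Delta_z^k\vartheta(x)|\le C\,r^{\gamma}\sqrt{\log(1/r)} .
\]
\end{theorem}

For Bernoulli measures we can do without \eqref{eq:raj}. The answer then involves the deterministic measure $\E\nu$, which is the stationary measure of the random map $f_i+\Theta$, with $i$ chosen according to the weights.

\begin{theorem}\label{thm:any}
Let $\Phi$ be an affine IFS, let $\mu$ be Bernoulli with weights $p_i>0$, and let $\Theta$ be any bounded non-constant random vector. If $p_i<D_i$ for all $i$ and $\E\nu$ has a H\"older continuous density, then almost surely so does $\nu$. Otherwise $\nu$ almost surely has no such density. If $\Phi$ is self-similar with $s>d$ and $\mu$ is the natural measure, then almost surely
\[
\alpha(\nu)=\min\{(s-d)/2,\ \alpha(\E\nu)\}.
\]
\end{theorem}

For the attractor we obtain a dichotomy. Here $\Leb$ is the Lebesgue measure on $\R^d$.

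\begin{theorem}\label{thm:set}
Let $\Phi$ be an affine IFS on $\R^d$.
\begin{itemize}
\item[(a)] If $\sum_iD_i\le1$ and $\Theta$ is non-constant, then $\Leb(\Lambda)=0$ almost surely.
\item[(b)] Suppose that $\sum_iD_i>1$, and that the law of $\Theta$ dominates a non-zero positive measure whose Fourier transform vanishes at infinity (this holds whenever the law is not purely singular). Then $\Lambda$ is almost surely the closure of its interior.
\end{itemize}
\end{theorem}

A few comments on the hypotheses are in order. Take $d=1$, $N=4$ and $f_i(x)=x/3$ for all $i$, so that $s>1$. If $\Theta\in\{0,2\}$, then $\Lambda$ lies in a null Cantor set, so Theorem~\ref{thm:set}(b) needs some assumption on $\Theta$. (Discrete perturbations are studied in \cite{BGS}.) Next let $\Theta=\sum_{l\ge1}b_l3^{-l^2}$, with independent fair bits $b_l\in\{0,1\}$. With $c_0=\prod_{j\ge1}\cos(\pi3^{-j})>0$ we have
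\[
|\widehat{\E\nu}(2\pi3^n)|=\prod_{l\ge1}\ \prod_{j\ge\max\{1,\,l^2-n\}}\cos(\pi3^{-j})\ge c\,c_0^{\sqrt{n+1}} .
\]
So $\widehat{\E\nu}$ has no power decay, and $\E\nu$ has no H\"older continuous density. By Theorem~\ref{thm:any}, almost surely neither has $\nu$. Hence \eqref{eq:raj} cannot be weakened in Theorem~\ref{thm:main} to the absence of atoms. We do not know whether the absence of atoms is enough for Theorem~\ref{thm:set}(b) on the line. Outside the setting of Theorem~\ref{thm:modulus}, we do not decide whether $\|\nu\|_{\gamma_*}$ is finite.

No value of the exponent is claimed in \cite{BR}. The proof there allows any exponent below $s'-1$, and Corollary~\ref{cor} shows that for the natural measure this range has to be halved. We use no result of \cite{BR}.

Instead of inverting the Fourier transform, we reveal the perturbations level by level and estimate the resulting martingale of densities. This approach comes from the work of Peres and Rams \cite{PR} and Shmerkin and Suomala \cite{SS} on projections of random measures. Moment expansions along a tree were used in \cite{Fal,BR}, and Kolmogorov's criterion in \cite{BR}. The rate of decay in \eqref{eq:raj} is irrelevant because each point $\Pi(\omega)$ receives infinitely many independent perturbations. The converse statements rest on symmetrisation arguments from the theory of random series, see Kahane \cite{Kah}, applied to the perturbations inside a single cylinder.

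\section{Main tools}

In this section and the next, the $\Theta_w$ are independent and uniformly bounded, but need not have the same law. Words with $\mu[w]=0$ are left out of all sums. The letters $c,C$ denote positive constants that may change from line to line. Let
\[
\rho=\max_i\|A_i\|,\qquad\kappa=\max_i\|A_i^{-1}\|,\qquad a_w=\mu[w]/D_w .
\]
Then $\rho^{-|w|}\le L_w\le\kappa^{|w|}$ and $L_w^{-d}\le D_w\le\rho^{d|w|}$. Fix a closed ball $B=B(0,R)$, $R\ge1$, such that $\Theta_w\in B$ and $f_i(B)+\Theta_w\subset B$ for all $i$ and $w$. Set
\[
F_\emptyset=\mathrm{id},\qquad F_{wi}=F_w\circ(f_i+\Theta_w),\qquad E_w=F_w(B).
\]
The ellipsoids $E_w$ are nested. Let $\F_n=\sigma(\Theta_v:|v|<n)$, and let $\mathcal P_w$ be generated by the $\Theta_v$ with $v$ a proper prefix of $w$. The map $F_w$ is $\mathcal P_w$-measurable.

Define $\Pi_w$ by $\Pi(w\omega)=F_w(\Pi_w(\omega))$; it depends only on $(\Theta_v)_{v\succeq w}$. Let $\nu_w$ be the image under $\Pi_w$ of the probability measure $[v]\mapsto\mu[wv]/\mu[w]$, and let $m_w=\E\nu_w$. Both are supported in $B$, and
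\begin{equation}\label{eq:decomp}
\nu=\sum_{|w|=n}\mu[w]\,(F_w)_*\nu_w .
\end{equation}

We use four classical inequalities, see \cite{Kah,Pet}. Let $S=\sum X_j$ be a finite sum of independent centred real random variables.
\begin{itemize}
\item Marcinkiewicz--Zygmund: $\|S\|_{L^p}^2\le C_p\|\sum X_j^2\|_{L^{p/2}}$ for $p\ge2$.
\item Hoeffding: if $|X_j|\le b_j$, then $\P(|S|>t)\le2\exp(-t^2/(2\sum b_j^2))$.
\item Berry--Esseen: if $|X_j|\le b$, then the distribution function of $S/\|S\|_{L^2}$ differs from the standard normal one by at most $Cb/\|S\|_{L^2}$.
\item Paley--Zygmund: $\P(X\ge\E X/2)\ge(\E X)^2/(4\E X^2)$ for $X\ge0$.
\end{itemize}

The norm $\|\cdot\|_\gamma$ is a norm of the Besov space $B^\gamma_{\infty,\infty}$. These spaces decrease with $\gamma$, multiplication by a $C_c^\infty$ function is bounded on them, and for $p\ge1$, $\gamma'>0$ and $\gamma''=\gamma'+d/p<k$ we have the embedding
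\begin{equation}\label{eq:embed}
\|f\|_{\gamma'}^p\le C\int|f|^p\,dx+C\int_{|z|\le1}\int\frac{|\Delta_z^kf(x)|^p}{|z|^{\gamma''p+d}}\,dx\,dz ;
\end{equation}
see \cite[Chapter 2]{Tri}. If $(\phi_\eps)$ is a smooth non-negative approximate identity, then $\|\sigma\|_\gamma=\sup_\eps\|\sigma*\phi_\eps\|_\gamma$. Hence $\|\nu\|_\gamma$ is measurable and $\|\E\nu\|_\gamma\le\E\|\nu\|_\gamma$. Taking expectations in \eqref{eq:embed} gives the following form of Kolmogorov's criterion.

\begin{lemma}\label{lem:kolm}
Let $0<\gamma'<\gamma$, $k=\lfloor\gamma\rfloor+1$ and $p>\max\{1,d/(\gamma-\gamma')\}$. Let $G$ be a random continuous function supported in $B$ such that $\|G(x)\|_{L^p(\P)}\le M$ and $\|\Delta_z^kG(x)\|_{L^p(\P)}\le M|z|^\gamma$ for all $x,z$. Then $\E\|G\|_{\gamma'}\le CM$.
\end{lemma}

The next lemma is where \eqref{eq:raj} enters. For Theorem~\ref{thm:set} we state it under a weaker condition.

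\begin{lemma}\label{lem:smooth}
Suppose that there are an integer $J$ and a function $\psi$ with $\psi(r)\to0$ as $r\to\infty$ such that, among any $J$ consecutive prefixes of any $\omega\in\supp\mu$, some word $w$ satisfies $|\widehat{\Theta}_w(\xi)|\le\psi(|\xi|)$ for all $\xi$. Then $\sup_w\|m_w\|_\gamma<\infty$ for every $\gamma>0$, and
\[
\P(y\in F_u^{-1}E_w)\le CD_w/D_u\qquad\text{for all }y\in\R^d\text{ and }w\succeq u\text{ with }\mu[w]>0 .
\]
\end{lemma}

\begin{proof}
Let $u\omega\in\supp\mu$. The characteristic function of $\Pi_u(\omega)$ has modulus
\[
\prod_{j\ge0}\big|\widehat\Theta_{u(\omega|j)}(A_{\omega|j}^T\xi)\big|,
\]
and $|A_{\omega|j}^T\xi|\ge\kappa^{-j}|\xi|$. Given $\eps>0$, choose $r$ with $\psi\le\eps$ on $[r,\infty)$. If $|\xi|\ge r\kappa^{nJ}$, then at least $n$ factors are at most $\eps$. Since $\eps$ is arbitrary, the product decays faster than any power of $|\xi|$, uniformly in $u$ and $\omega$. Thus $\Pi_u(\omega)$ has a smooth density, and each of its derivatives is bounded uniformly in $u$ and $\omega$. The first claim follows because $m_u$ is an average of these densities.

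For the second, write $w=uv$ and choose $\omega\in[v]$ with $u\omega\in\supp\mu$. The set $F_u^{-1}E_w$ is a translate of $A_vB$ containing $\Pi_u(\omega)$. If it also contains $y$, then $\Pi_u(\omega)\in y+2A_vB$, and this has probability at most $CD_v$.
\end{proof}

\begin{lemma}\label{lem:tree}
For $|w|=n$ let $X_w\ge0$ be $\mathcal P_w$-measurable. Suppose that $\E(\sum_{w\succeq u}X_w\mid\mathcal P_u)\le M$ whenever $|u|\le n$. Then for every integer $q\ge1$
\[
\Big\|\sum_{|w|=n}X_w\Big\|_{L^q}\le qN(n+1)M .
\]
\end{lemma}

\begin{proof}
Fix words $w^1,\dots,w^j$ of length $n$, where $0\le j<q$, and let $T$ be the set of their proper prefixes. Let $U$ be the set of words outside $T$ all of whose proper prefixes lie in $T$. Then $\#U\le qN(n+1)$, and every word of length $n$ extends exactly one $u\in U$. No extension of $u\in U$ belongs to $T$. By independence, the conditional expectation of $\sum_{w\succeq u}X_w$ given $(\Theta_v)_{v\in T}$ therefore equals the one given $\mathcal P_u$. Since $X_{w^1},\dots,X_{w^j}$ are functions of $(\Theta_v)_{v\in T}$,
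\[
\E\Big(X_{w^1}\cdots X_{w^j}\sum_wX_w\Big)\le qN(n+1)M\;\E(X_{w^1}\cdots X_{w^j}).
\]
Sum over $w^1,\dots,w^j$ and use induction on $j$.
\end{proof}

Our last tool restates \eqref{eq:gamma} level by level. Let
\[
S_n(\gamma)=\max_{|u|\le n}\frac1{D_u}\sum_{w\succeq u,\ |w|=n}\mu[w]\,a_wL_w^{2\gamma}.
\]

\begin{lemma}\label{lem:gamma}
If $0<\gamma<\gamma_*$, then $S_n(\gamma)\to0$ exponentially fast. If $\sup_nS_n(\gamma)<\infty$, then $\gamma\le\gamma_*$. Moreover, $\gamma_*>0$ if and only if \eqref{eq:frost} holds for some $K>0$ and $\beta>1$.
\end{lemma}

\begin{proof}
For $\gamma'<\gamma$ we have $S_n(\gamma')\le\rho^{2(\gamma-\gamma')n}S_n(\gamma)$, which gives the first two claims. If $0<\gamma<\gamma_*$, the terms with $w=u$ show that $a_wL_w^\gamma\le C$. Hence $a_w\le CD_w^{\gamma/d}$, which is \eqref{eq:frost}. Conversely, \eqref{eq:frost} gives $S_n(\gamma)\le K^2(\rho^{d(\beta-1)}\kappa^{2\gamma})^n$, which is bounded for small $\gamma>0$.
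\end{proof}

\section{The H\"older density}

\begin{proposition}\label{prop:reg}
Suppose that $\sup_w\|m_w\|_\gamma<\infty$ for some $\gamma>0$.
\begin{itemize}
\item[(a)] If the numbers
\[
M_n=\max_{|u|\le n}\ \sup_{y\in\R^d}\sum_{w\succeq u,\ |w|=n}a_w^2L_w^{2\gamma}\,\P(y\in F_u^{-1}E_w)
\]
tend to zero exponentially fast, then $\alpha(\nu)\ge\gamma$ almost surely.
\item[(b)] If \eqref{eq:frost} holds with $\beta>1$, then $\alpha(\nu)>0$ almost surely.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:decomp}, the measure $\E(\nu\mid\F_n)$ has the density
\[
\vartheta_n=\sum_{|w|=n}a_w\,m_w\circ F_w^{-1}.
\]
The $w$-th terms here and in \eqref{eq:decomp} both put mass $\mu[w]$ on $E_w$, so $\vartheta_n\to\nu$ weakly. Let
\[
\widetilde m_w=\E(\nu_w\mid\Theta_w)=\sum_i\frac{\mu[wi]}{\mu[w]D_i}\,m_{wi}\circ(f_i+\Theta_w)^{-1},\qquad g_w=\widetilde m_w-m_w .
\]
The function $g_w$ depends only on $\Theta_w$, has mean zero, is supported in $B$, and satisfies $\|g_w\|_\gamma\le C$. Furthermore,
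\[
G_n:=\vartheta_{n+1}-\vartheta_n=\sum_{|w|=n}a_w\,g_w\circ F_w^{-1}.
\]
It suffices to show that $\sum_n\E\|G_n\|_{\gamma'}<\infty$ for every $\gamma'\in(0,\gamma)$ in case (a), and for some $\gamma'>0$ in case (b). Indeed, $\vartheta_n$ then converges almost surely in the norm $\|\cdot\|_{\gamma'}$, and the limit is a density of $\nu$.

Given $\F_n$, the terms of $G_n$ are independent and centred. Let $p$ be a large even integer. The Marcinkiewicz--Zygmund inequality, applied conditionally, gives
\begin{equation}\label{eq:MZ}
\|\Delta_z^jG_n(x)\|_{L^p}^2\le C\Big\|\sum_{|w|=n}a_w^2\,\big|\Delta_z^j(g_w\circ F_w^{-1})(x)\big|^2\Big\|_{L^{p/2}},\qquad j\ge0,
\end{equation}
where $\Delta_z^0$ is the identity.

(a) With $k=\lfloor\gamma\rfloor+1$ we have
\[
|g_w(F_w^{-1}x)|\le C\one_{E_w}(x),\qquad|\Delta_z^k(g_w\circ F_w^{-1})(x)|\le CL_w^\gamma|z|^\gamma\sum_{l=0}^k\one_{E_w}(x+lz).
\]
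The set $F_u^{-1}E_w$ is independent of $\mathcal P_u$. So for each $x$ the variables $X_w=a_w^2L_w^{2\gamma}\one_{E_w}(x)$ satisfy the hypothesis of Lemma~\ref{lem:tree} with $M=M_n$. By \eqref{eq:MZ},
\[
\|G_n(x)\|_{L^p}+|z|^{-\gamma}\|\Delta_z^kG_n(x)\|_{L^p}\le C\sqrt{(n+1)M_n},
\]
and Lemma~\ref{lem:kolm} finishes this case.

(b) After decreasing $\gamma$ we may assume that $\gamma<1$ and $\theta:=\rho^{d(\beta-1)}\kappa^\gamma<1$. Then $a_wL_w^\gamma\le K\theta^{|w|}$. Apply Lemma~\ref{lem:tree} to $X_w=a_wm_w(F_w^{-1}x)$. The conditional expectation in its hypothesis equals $a_um_u(F_u^{-1}x)\le C$, so
\[
\|\vartheta_n(x)\|_{L^{p/2}}\le C(n+1).
\]
Since $|g_w|\le m_w+\widetilde m_w$, we have $\sum_{|w|=n}a_w|g_w|\circ F_w^{-1}\le\vartheta_n+\vartheta_{n+1}$. In each square in \eqref{eq:MZ} with $j=1$, bound one factor by the H\"older norm and the other by the triangle inequality. This gives
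\[
\sum_{|w|=n}a_w^2\,|\Delta_z(g_w\circ F_w^{-1})(x)|^2\le C\theta^n|z|^\gamma\sum_{y\in\{x,x+z\}}(\vartheta_n+\vartheta_{n+1})(y).
\]
Likewise, for $j=0$ the sum is at most $C\theta^n(\vartheta_n+\vartheta_{n+1})(x)$. Hence Lemma~\ref{lem:kolm} applies with the exponent $\gamma/2$ and $M=C\sqrt{(n+1)\theta^n}$.
\end{proof}

\begin{corollary}\label{cor:lower}
Under the hypothesis of Lemma~\ref{lem:smooth}, $\alpha(\nu)\ge\gamma_*$ almost surely.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:smooth} gives $M_n\le CS_n(\gamma)$. For $0<\gamma<\gamma_*$, apply Lemma~\ref{lem:gamma} and Proposition~\ref{prop:reg}(a).
\end{proof}

\begin{remark}
In \cite{JPS,DSSS} the children of a vertex receive different perturbations. That is, $\Theta_w$ is a vector $(\Theta_{w,1},\dots,\Theta_{w,N})$, these vectors are i.i.d., and $F_{wi}=F_w\circ(f_i+\Theta_{w,i})$. The arguments so far apply unchanged if each $\Theta_{w,i}$ satisfies \eqref{eq:raj}, whatever the dependence within a vector. If $\sum_iD_i>1$, take the Bernoulli measure with weights $D_i^\beta$, where $\sum_iD_i^\beta=1$. It satisfies \eqref{eq:frost}, so $\nu$ has a continuous density and $\Lambda$ has an interior point almost surely. This extends the main theorem of \cite{DSSS} to affine systems on $\R^d$.
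\end{remark}

\section{Optimality of the exponent}

In this section the $\Theta_w$ are again copies of $\Theta$, and we assume only that $\Theta$ is non-constant. We fix $\gamma>0$ and suppose that
\begin{equation}\label{eq:pos}
\P(\|\nu\|_\gamma\le M)>0\quad\text{for some }M<\infty .
\end{equation}

Let $W$ be a set of words of length $n$. Replace $\Theta_w$, for each $w\in W$, by an independent copy $\Theta_w'$, and call the new projected measure $\nu'$. Let $\delta_w=\Theta_w'-\Theta_w$, and let $\tau_\delta$ denote translation by $\delta$. The measure $\nu_w$ is the translate by $\Theta_w$ of a measure independent of $\Theta_w$. Therefore
\[
\nu-\nu'=\sum_{w\in W}Y_w,\qquad Y_w=\mu[w]\,(F_w)_*(\nu_w-\tau_{\delta_w}\nu_w).
\]
Given $\F_n$, the $Y_w$ are independent. They are also symmetric, since exchanging $\Theta_w$ and $\Theta_w'$ changes the sign of $Y_w$.

By L\'evy's zero--one law, $\P(\|\nu\|_\gamma>M\mid\F_n)\to0$ almost surely on the event in \eqref{eq:pos}. The measures $\nu$ and $\nu'$ have the same law given $\F_n$. Hence, for every $\eps>0$ and all $n\ge n_0(\eps)$, there is an event $H_n\in\F_n$ of positive probability such that for every choice of $W$
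\begin{equation}\label{eq:stable}
\P\big(\|\nu-\nu'\|_\gamma>2M\mid\F_n\big)<\eps\quad\text{on }H_n .
\end{equation}

\begin{proposition}\label{prop:sharp}
If \eqref{eq:pos} holds, then $\gamma\le\gamma_*$.
\end{proposition}

\begin{proof}
Let $0<\gamma'<\gamma$ and $|u|\le n$, and take $W=\{w\succeq u:|w|=n\}$. Put $b_w=\mu[w]a_wL_w^{2\gamma'}$ and consider the quadratic form
\[
Q(\sigma)=\int_{|\xi|\le\kappa^n}|\xi|^{2\gamma'}|\widehat\sigma(\xi)|^2\,d\xi .
\]
We bound $Q(\nu-\nu')$ from both sides, with constants independent of $n$ and $u$.

For $|\eta|\le1/(2R)$ we have $|\widehat{\nu}_w(\eta)|\ge1/2$ and $|1-e^{i\langle\eta,\delta_w\rangle}|\ge|\langle\eta,\delta_w\rangle|/2$. There is a unit vector $e_w$ with $|A_w^{-T}\eta|\ge L_w|\langle\eta,e_w\rangle|$ for all $\eta$. The substitution $\eta=A_w^T\xi$ gives
\[
Q(Y_w)\ge c\,b_w\int_{|\eta|\le1/(2R)}|\langle\eta,e_w\rangle|^{2\gamma'}\langle\eta,\delta_w\rangle^2\,d\eta\ge c\,b_w|\delta_w|^2,
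\]
where the last step uses the compactness of the unit sphere. The $|\delta_w|^2$ are bounded, independent of $\F_n$, and have the same positive mean. By the Paley--Zygmund inequality, $\sum Q(Y_w)\ge c\sum b_w$ with probability at least $c$, conditionally on $\F_n$.

Now introduce independent random signs $\epsilon_w$. For fixed $Y_w$, the variable $X=Q(\sum\epsilon_wY_w)$ has mean $\sum Q(Y_w)$ and second moment at most three times the square of its mean. So $X\ge\frac12\sum Q(Y_w)$ with probability at least $1/12$. By the symmetry of the $Y_w$, there is $c_1>0$ such that
\begin{equation}\label{eq:below}
\P\Big(Q(\nu-\nu')\ge c_1\sum_{w\in W}b_w\ \Big|\ \F_n\Big)\ge c_1 .
\end{equation}

On the other hand, suppose that $f=\nu-\nu'$ satisfies $\|f\|_\gamma\le2M$. Since $f$ is supported in $E_u$, which has volume $\Leb(B)D_u$, we have
\[
\int|\Delta_z^kf|^2\,dx\le CM^2D_u\min\{1,|z|^{2\gamma}\},\qquad k=\lfloor\gamma\rfloor+1 .
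\]
Also $\int|e^{i\langle\xi,z\rangle}-1|^{2k}|z|^{-d-2\gamma'}dz=c|\xi|^{2\gamma'}$. Plancherel's theorem now yields
\[
Q(f)\le C\iint\frac{|\Delta_z^kf(x)|^2}{|z|^{d+2\gamma'}}\,dx\,dz\le CM^2D_u .
\]

Take $\eps=c_1$ in \eqref{eq:stable}. For $n\ge n_0$, the event in \eqref{eq:below} meets $\{\|\nu-\nu'\|_\gamma\le2M\}$ with positive probability. Hence the deterministic inequality $\sum_{w\in W}b_w\le CM^2D_u$ holds. Thus $\sup_nS_n(\gamma')<\infty$, and $\gamma'\le\gamma_*$ by Lemma~\ref{lem:gamma}. Let $\gamma'\to\gamma$.
\end{proof}

\begin{proposition}\label{prop:mean}
Let $\mu$ be Bernoulli with weights $p_i>0$. If \eqref{eq:pos} holds, then $p_i<D_i$ for all $i$, and $\E\|\nu\|_\gamma<\infty$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:sharp} and Lemma~\ref{lem:gamma} give \eqref{eq:frost}. Applying it to the words $ii\cdots i$ shows that $p_i<D_i$.

Let $W$ consist of all words of length $n$, and take $\eps=1/4$ in \eqref{eq:stable}. We use L\'evy's inequality for independent symmetric terms,
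\[
\P\big(\max_w\|Y_w\|_\gamma>t\mid\F_n\big)\le2\,\P\big(\|\nu-\nu'\|_\gamma>t\mid\F_n\big).
\]
(Take the first $w$ with $\|Y_w\|_\gamma>t$ and change the signs of all other terms. One of the two sums has norm greater than $t$. This argument allows infinite norms.) Since $A_w$ is a contraction, $\|Y_w\|_\gamma\ge a_wZ_w$, where $Z_w=\|\nu_w-\tau_{\delta_w}\nu_w\|_\gamma$. The $Z_w$ are independent of one another and of $\F_n$. So for $n\ge n_0$ we get $\prod_w\P(a_wZ_w\le2M)\ge1/2$, and hence
\[
\sum_{|w|=n}\P(a_wZ_w>2M)\le\log2 .
\]

Choose $\delta_0>0$ with $\P(|\delta_w|\ge\delta_0)>0$, an integer $l>3R/\delta_0$, and $\chi\in C_c^\infty(2B)$ equal to $1$ on $B$. If $|\delta_w|\ge\delta_0$, then
\[
\nu_w=\chi\cdot(\nu_w-\tau_{l\delta_w}\nu_w)=\chi\cdot\sum_{j=0}^{l-1}\tau_{j\delta_w}(\nu_w-\tau_{\delta_w}\nu_w),
\]
so $\|\nu_w\|_\gamma\le CZ_w$. The norm is invariant under translations, so $\|\nu_w\|_\gamma$ is independent of $\delta_w$. It has the same law as $\|\nu\|_\gamma$. Therefore
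\begin{equation}\label{eq:tail}
\sum_{|w|=n}\P\big(\|\nu\|_\gamma>C/a_w\big)\le C\qquad(n\ge n_0).
\end{equation}

Let $h=-\sum p_i\log p_i$, choose $\zeta>0$ with $e^{2\zeta}\rho^d<1$, and put $b=e^{h+\zeta}\rho^d$. We have $b>1$ because $p_i<D_i\le\rho^d$. By the law of large numbers, for large $n$ at least $\frac12e^{n(h-\zeta)}$ words of length $n$ satisfy $\mu[w]\ge e^{-n(h+\zeta)}$, and for these words $1/a_w\le b^n$. Now \eqref{eq:tail} gives $\P(\|\nu\|_\gamma>Cb^n)\le Ce^{-n(h-\zeta)}$. Since $be^{-(h-\zeta)}<1$, the expectation is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:raj} gives the hypothesis of Lemma~\ref{lem:smooth} with $J=1$, so $\alpha(\nu)\ge\gamma_*$ almost surely by Corollary~\ref{cor:lower}. It also implies that $\Theta$ is non-constant. By Proposition~\ref{prop:sharp}, almost surely $\|\nu\|_\gamma=\infty$ for all rational $\gamma>\gamma_*$. The last assertion of the theorem follows from Lemma~\ref{lem:gamma}.
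\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $D_w=\lambda_w^d$ and $L_w=\lambda_w^{-1}$. In case (a), $S_n(\gamma)\le K^2$ for $\gamma=(s'-d)/2$, so Lemma~\ref{lem:gamma} applies. In case (b), the expression under the inner supremum in \eqref{eq:gamma} equals
\[
\big(\mu[u]\lambda_u^{-d-\gamma}\big)^2\sum_{n\ge0}\Big(\sum_ip_i^2\lambda_i^{-d-2\gamma}\Big)^n .
\]
It is bounded in $u$ if and only if $d+\gamma\le s_\infty$ and $d+2\gamma<s_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
We have $m_w=\E\nu$ for all $w$, and \eqref{eq:frost} holds with some $\beta>1$ exactly when $p_i<D_i$ for all $i$. So the criterion is sufficient by Proposition~\ref{prop:reg}(b), and necessary by Proposition~\ref{prop:mean}. Propositions~\ref{prop:sharp} and~\ref{prop:mean} also show that $\alpha(\nu)\le\min\{\gamma_*,\alpha(\E\nu)\}$ almost surely.

For the natural measure $\gamma_*=(s-d)/2$. Let $0<\gamma<\min\{\gamma_*,\alpha(\E\nu)\}$. For $w=uv$ of length $n$,
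\[
a_w^2L_w^{2\gamma}\,\P(y\in F_u^{-1}E_w)\le\rho^{(s-d-2\gamma)n}\,a_v\,\P(y\in E_v).
\]
Among the words $v$ of a given length, those with $r/2<\lambda_v\le r$ satisfy
\[
\sum a_v\,\P(y\in E_v)\le(2/r)^d\,\E\nu(B(y,2Rr))\le C,
\]
because $\E\nu$ has a bounded density. At most $C(n+1)$ dyadic values of $r$ occur. Hence $M_n\le C(n+1)\rho^{(s-d-2\gamma)n}$, and Proposition~\ref{prop:reg}(a) gives $\alpha(\nu)\ge\gamma$ almost surely.
\end{proof}

\section{The modulus of continuity}

\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
Denote the supremum in the theorem by $\osc(r)$. Below, $r=2^{-n}$. Let $W_n$ be the set of minimal words with $\lambda_w\le r$, and let $\G_n=\sigma(\Theta_v:\lambda_v>r)$. For $w\in W_n$ we have $cr\le\lambda_w\le r$ and $\mu[w]=\lambda_w^s$, so $\#W_n\ge r^{-s}$. The decomposition \eqref{eq:decomp} holds with $W_n$ in place of the words of length $n$. The measures $\nu_w$, $w\in W_n$, are independent of one another and of $\G_n$.

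Let $\mathcal A_n\in\G_n$ be the event that every ball of radius $r$ meets at most $Kr^{d-s}$ of the sets $E_w$, $w\in W_n$. The cylinders of the sets meeting $B(x,r)$ have total $\mu$-measure at most $\nu(B(x,Cr))\le C\|\vartheta\|_\infty r^d$, and $\vartheta$ is bounded by Theorem~\ref{thm:main}. So almost surely there is an integer $K$ for which all the events $\mathcal A_n$ occur. We fix $K$ and allow the constants to depend on it.

\smallskip
\emph{The upper bound.} As in Proposition~\ref{prop:reg},
\[
G_n:=\E(\nu\mid\G_{n+1})-\E(\nu\mid\G_n)=\sum_{w\in W_n}a_w\,g_w\circ F_w^{-1},
\]
where now $g_w=\E(\nu_w\mid\G_{n+1})-m_w$. These functions are centred, supported in $B$, and independent of one another and of $\G_n$. Only boundedly many levels separate $W_n$ from $W_{n+1}$, so by Lemma~\ref{lem:smooth} each derivative of $g_w$ is uniformly bounded.

Let $j$ be a multi-index with $|j|\le k$. On $\mathcal A_n$, the sum $\partial^jG_n(x)$ has at most $Kr^{d-s}$ terms with $x\in E_w$, each bounded by $Cr^{s-d-|j|}$. By Hoeffding's inequality,
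\[
\P\big(\mathcal A_n\cap\{|\partial^jG_n(x)|>t\sqrt n\,r^{\gamma-|j|}\}\big)\le2e^{-ct^2n}.
\]
We always have $|\nabla\partial^jG_n|\le Cr^{-d-|j|-1}$. Take a union bound over an $r^{\gamma+d+1}$-net of $B$, with $t$ large, and apply the Borel--Cantelli lemma. Almost surely on $\bigcap_n\mathcal A_n$, for all large $n$ we get $\|\partial^jG_n\|_\infty\le C\sqrt n\,r^{\gamma-|j|}$, and hence
\[
\|\Delta_z^kG_n\|_\infty\le C\sqrt n\,2^{-n\gamma}\min\{1,(2^n|z|)^k\}.
\]
The finitely many other terms of $\vartheta=\E\nu+\sum_nG_n$ are smooth. As $0<\gamma<k$, summing over $n$ gives the upper bound.

\smallskip
\emph{The lower bound.} For $1\le i\le d$ choose $\phi_i\in C_c^\infty(\R^d)$ with $\phi_i(y)=y_i$ for $|y|\le R+d$. Choose $z_0\in\R^d$ so long that for each $i$ the terms of
\[
\psi_i=\sum_{l=0}^k(-1)^{k-l}\binom kl\phi_i(\cdot-lz_0)
\]
have disjoint supports. Define
\[
T_{x,i}=r^{-d}\int\psi_i\Big(\frac{y-x}r\Big)\,d\nu(y)=\int\phi_i(y)\,\Delta^k_{rz_0}\vartheta(x+ry)\,dy .
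\]
Then $|T_{x,i}|\le C\osc(r|z_0|)$.

Condition on $\G_n$ and assume $\mathcal A_n$. At most $Cr^{-d}$ of the cubes $x+[0,r)^d$, $x\in r\mathbb Z^d$, meet $B$. Each contains $F_w(0)$ for at most $Cr^{d-s}$ words $w\in W_n$. Since $\#W_n\ge r^{-s}$, at least $cr^{-d}$ of the cubes contain $F_w(0)$ for at least $cr^{d-s}$ words. Keep a fixed proportion of these cubes, so far apart that no $E_w$ meets the supports of test functions belonging to two different corners $x$. The variables $T_{x,i}$ belonging to different retained corners are then conditionally independent.

Each $T_{x,i}$ is a sum over $w\in W_n$ of conditionally independent terms bounded by $Cr^{s-d}=Cr^{2\gamma}$. Suppose that $F_w(0)$ lies in the cube at $x$. Then the test function is affine on $E_w$, and up to an additive constant the $w$-th term is
\[
\pm\mu[w]\,r^{-d-1}(A_w\bar\nu_w)_i ,
\]
where $\bar\nu_w$ is the centre of mass of $\nu_w$. As $\bar\nu_w$ is the sum of $\Theta_w$ and an independent vector, the variances of these terms add up, over $i$, to at least $cr^{2(s-d)}$. So for each retained $x$ there is $i=i(x)$ such that $T_{x,i}$ has conditional variance at least $cr^{s-d}=cr^{2\gamma}$.

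Let $Z$ be standard normal, and recall that $\P(|Z+a|>t)\ge\P(|Z|>t)$ for all $a$. For a small fixed $\eps>0$ and all large $n$, the Berry--Esseen inequality gives
\[
\P\big(|T_{x,i(x)}|>c\,\eps\sqrt n\,r^\gamma\mid\G_n\big)\ge\P(|Z|>\eps\sqrt n)-Cr^\gamma\ge r^{d/2}.
\]
The conditional probability that this event fails for all retained $x$ is at most $\exp(-cr^{-d/2})$, which is summable in $n$. Hence, almost surely on $\bigcap_n\mathcal A_n$, we have $\osc(2^{-n}|z_0|)\ge c\sqrt n\,2^{-n\gamma}$ for all large $n$. Since $\osc$ is non-decreasing, the lower bound follows.
\end{proof}

\section{Interior points}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
The sets $\Lambda_w=\Pi_w(\Omega)$ are copies of $\Lambda$, and
\begin{equation}\label{eq:set}
\Lambda=\Theta_\emptyset+\bigcup_if_i(\Lambda_i),
\end{equation}
where $\Theta_\emptyset,\Lambda_1,\dots,\Lambda_N$ are independent.

(a) Let $\phi(x)=\P(x\in\Lambda)$ and $\psi=1-\prod_i(1-\phi\circ f_i^{-1})$. By \eqref{eq:set}, $\phi(x)=\E\psi(x-\Theta)$. Thus
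\[
\E\Leb(\Lambda)=\int\phi=\int\psi\le\sum_i\int\phi\circ f_i^{-1}=\sum_iD_i\int\phi .
\]
Suppose that $\int\phi>0$, and let $S=\{\phi>0\}\subset B$. Then $\sum_iD_i=1$ and equality holds above, which forces the sets $f_i(S)$ to be disjoint up to null sets. So their union $S'=\{\psi>0\}$ has the same measure as $S$. For $x\notin S$ we have $x-\Theta\notin S'$ almost surely. By Fubini's theorem, almost surely $S'+\Theta\subset S$ up to a null set, and hence $S'+\Theta=S$ up to a null set. Comparing centres of mass shows that $\Theta$ is constant, a contradiction.

(b) Write the law of $\Theta$ as $q\eta+(1-q)\eta'$, where $q>0$, $\eta$ and $\eta'$ are probability measures, and $\widehat\eta$ vanishes at infinity. We generate the perturbations in two steps. First, mark each word independently with probability $q$. Then draw $\Theta_w$ from $\eta$ if $w$ is marked, and from $\eta'$ if it is not. We look for a large subtree on which marks are frequent, by a recursion familiar from fractal percolation \cite{CCD}.

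Choose $\beta>1$ with $\sum_iD_i^\beta>1$. Then choose $J$ so large that $\Sigma=(\sum_iD_i^\beta)^J$ satisfies
\[
2(1-q)^J+16/\Sigma\le1/2 .
\]
Let $|u|$ be a multiple of $J$ and let $|v|=J$. Give $v$ the weight $D_v^\beta$, so that the total weight is $\Sigma$. Call $v$ \emph{open at $u$} if one of the words $u(v|j)$, $0\le j<J$, is marked. Call every $u$ \emph{$0$-good}, and call $u$ \emph{$(n+1)$-good} if
\[
X:=\sum\{D_v^\beta:\ v\text{ is open at }u\text{ and }uv\text{ is }n\text{-good}\}\ge1 .
\]

We claim that $u$ is $n$-good with probability at least $1/2$, for every $n$. Assume this for some $n$. By Markov's inequality, the open words have total weight at least $\Sigma/2$, except with probability $2(1-q)^J$. Condition on such a family of open words. Then $X$ is a sum of independent variables with values in $[0,1]$, its mean is at least $\Sigma/4\ge2$, and its variance is at most its mean. Chebyshev's inequality gives $\P(X<1)\le16/\Sigma$, and the claim follows by induction.

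The property of being $n$-good becomes stronger as $n$ grows. Call $u$ \emph{good} if it is $n$-good for all $n$. The empty word is good with probability at least $1/2$. If $u$ is good, then the words $v$ that are open at $u$ and have $uv$ good carry total weight at least $1$, since there are only finitely many $v$.

Condition on marks for which the empty word is good. Define $\mu$ by splitting the mass of each good $u$ among these words $uv$ in proportion to the weights. Then $\mu[w]\le D_w^\beta$ whenever $J$ divides $|w|$, so \eqref{eq:frost} holds. Among any $2J$ consecutive prefixes of a point of $\supp\mu$ there is a marked one. Given the marks, the $\Theta_w$ are independent, so Corollary~\ref{cor:lower} and Lemma~\ref{lem:gamma} show that $\Pi_*\mu$ almost surely has a continuous density. This density is positive on some ball, and the ball lies in $\Lambda$.

Thus the probability $\pi$ that $\Lambda$ has empty interior is at most $1/2$. By \eqref{eq:set} we have $\pi\le\pi^N$, and $N\ge2$, so $\pi=0$. Consequently, almost surely every $F_w(\Lambda_w)$ has an interior point. Each point of $\Lambda$ lies in such sets of arbitrarily small diameter, so $\Lambda$ is the closure of its interior.
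\end{proof}

\end{document}
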